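\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\reg}[1]{#1^{\op{reg}}}

\begin{document}

\title{Lyashko-Looijenga morphisms and the $K(\pi,1)$ problem\\ for Maxwell strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Lyashko and Looijenga, the bifurcation diagram of a simple singularity has an aspherical complement. This diagram is the union of the caustic and the Maxwell stratum. We solve the $K(\pi,1)$ problem for the Maxwell stratum alone: its complement is aspherical exactly in types $A_1,\ldots,A_4$, $D_4$ and $D_5$.

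For every other simple singularity, of Milnor number $n$, the complement has dimension $n-1$ while its fundamental group contains $\ZZ^n$. Type $D_5$ is settled by a new Garside lattice inside the noncrossing lattice $NC(D_6)$. We give applications to the moduli of six points on a line and to polyhedral K\"ahler metrics.
\end{abstract}

\section{Introduction}

Since Clebsch and Hurwitz, families of branched coverings have been studied by letting their critical values move. In the early 1970s, Lyashko and Looijenga brought this idea into singularity theory. Consider a simple singularity of type $A_n$, $D_n$ or $E_n$. Let $F_y$, $y\in Y\cong\CC^{n-1}$, be its quasi-homogeneous miniversal deformation, with the constant term omitted.

\begin{thm}[Lyashko, Looijenga \cite{Lo}]\label{thm:LL}
The set $\reg Y$ of those $y$ for which $F_y$ has $n$ distinct critical values is a finite covering of the space of centered $n$-element subsets of $\CC$. In particular, it is a $K(\pi,1)$.
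\end{thm}

This theorem stands next to Deligne's \cite{De}, which shows that the complement of the discriminant is a $K(\pi,1)$. Bessis \cite{Be2} later carried both statements over to well-generated complex reflection groups. His main tool was a description of the fibers of the covering map $LL$ by factorizations of a Coxeter element.

\subsubsection*{The caustic and the Maxwell stratum}

Two critical values can meet in two ways. On the \emph{caustic}, the critical points meet as well. The \emph{Maxwell stratum} $\MM$ is the closure of the set where two distinct critical points share a critical value. It is natural to ask whether Theorem~\ref{thm:LL} survives when only one of these hypersurfaces is removed.

For polynomials in one variable, the complement of the caustic is the configuration space of the critical points, so it is aspherical. The Maxwell stratum has no such model. Its enumerative geometry is well understood, through work of Lando and Zvonkine in type $A$ (see \cite[Ch.~5]{LZ}) and of Ripoll \cite{Ri} and Douvropoulos \cite{Do} in general. To our knowledge, the asphericity of its complement has not been decided, apart from a few small cases where $\MM$ is a familiar hypersurface.

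\subsubsection*{Main Theorem}

\begin{thm*}[Sections~\ref{sec:neg} and~\ref{sec:pos}]
For a simple singularity of Milnor number $n$, the following are equivalent.
\begin{enumerate}
\item The complement $U=Y\setminus\MM$ of the Maxwell stratum is a $K(\pi,1)$.
\item The Dynkin diagram has no subdiagram of type $A_2\times A_2$.
\item The type is $A_1$, $A_2$, $A_3$, $A_4$, $D_4$ or $D_5$.
\end{enumerate}
In all other types, $\pi_1(U)$ contains a free abelian group of rank $n=\dim_{\CC}U+1$.
\end{thm*}

\begin{example}
For quintic polynomials (type $A_4$), the Maxwell stratum is classically known to be a swallowtail, so $U$ is a classifying space for the braid group on four strands. For sextics (type $A_5$), $U$ is an affine fourfold whose fundamental group contains $\ZZ^5$.
\end{example}

The negative part has a uniform proof. Abelian subgroups of the braid group $B_n$ have rank at most $n-1$. Filling in the caustic kills the cubes of certain half twists, and this creates one more commuting element. We then detect all $n$ elements in a mapping class group.

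The positive part is checked by type, and only $D_5$ is difficult. There we show that $U$ covers the part of the discriminant complement of $D_6$ that lies over one of the \emph{primitive strata} of \cite{Do}. This stratum cuts out a subposet of $NC(D_6)$, which turns out to be a lattice.

\subsubsection*{Summary}

Section~\ref{sec:back} recalls the trivialization theorem and describes $\pi_1(U)$ by braids. Sections~\ref{sec:neg} and~\ref{sec:pos} prove the two halves of the main theorem. In Section~\ref{sec:app} we deduce that the moduli space of six points on a line stays aspherical when the bielliptic loci are removed. We also show that, in a question of Panov and Petrunin \cite{PP} on nonnegatively curved polyhedral spaces, a K\"ahler hypothesis is not sufficient. Non-simple singularities are not treated in this paper.

\section{Reflection groups and the $LL$ map}\label{sec:back}

Let $W$ be an irreducible Weyl group of type $A_n$, $D_n$ or $E_n$, acting on $V=\CC^n$, with Coxeter number $h$. Its reflections form a single conjugacy class $\RR$ of size $nh/2$. Each of them fails to commute with exactly $2h-4$ others \cite[VI.1.11]{Bo}.

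Fix a Coxeter element $c$. A \emph{block factorization} is an expression $c=g_1\cdots g_k$ that is additive for reflection length. The prefixes of such expressions form the noncrossing lattice $NC(W)$. For $g\in NC(W)$, write $\op{Mov}(g)=\op{im}(1-g)$ and let $W_g$ be the pointwise stabilizer of $\op{Fix}(g)$. We use the following standard facts \cite{Be1,BW}.
\begin{itemize}
\item The element $g$ is a Coxeter element of $W_g$. We have $u\le g$ if and only if $W_u\subseteq W_g$, and $W_{g\wedge g'}=W_g\cap W_{g'}$.
\item Every parabolic subgroup of $W_g$ is conjugate in $W_g$ to some $W_u$ with $u\le g$.
\item The Hurwitz action of $B_n=\langle\sigma_1,\ldots,\sigma_{n-1}\rangle$ is transitive on the factorizations of $c$ into $n$ reflections. Hence the roots of such a factorization form a basis of the root lattice.
\end{itemize}

\subsection{The trivialization theorem}

Write $W\backslash V=Y\times\CC$, where the last coordinate is the basic invariant of degree $h$. The discriminant is monic of degree $n$ in this coordinate, and we normalize it so that its roots sum to zero. The multiset of its roots over $y$ is denoted $LL(y)$. It is a point of the space $\mathcal E_n$ of centered multisets of size $n$ in $\CC$.

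Each $x_i\in LL(y)$ has a \emph{label} $c_i\in W$. This is the monodromy of $V\to W\backslash V$ around $(y,x_i)$, read along a standard path coming from $+i\infty$.

\begin{thm}[Bessis {\cite[\S\S5--7]{Be2}}; see also {\cite[\S4]{Do}}]\label{thm:triv}\
\begin{enumerate}
\item The map $LL:Y\to\mathcal E_n$ is a finite morphism. The labels identify each fiber with the set of block factorizations whose lengths are the multiplicities of the $x_i$.
\item The group $W_{c_i}$ is conjugate to the stabilizer of any point of $V$ above $(y,x_i)$.
\item A path in $\mathcal E_n$ along which points may merge, but never split, lifts uniquely from any starting point. Along the lift the labels undergo Hurwitz moves, and adjacent labels multiply when their points merge.
\end{enumerate}
\end{thm}

In particular, for $y\in\reg Y$, the group $\pi_1(\reg Y,y)$ is the stabilizer $L\le B_n$ of the labels $(t_1,\ldots,t_n)$ of $y$. For a flat $Z$ of the reflection arrangement, write $[Z]_Y$ for its image in $Y$. This closed \emph{primitive stratum} consists of the points that have a label $g$ for which $W_g$ contains a conjugate of the pointwise stabilizer $W_Z$.

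\subsection{The Maxwell stratum}

By Brieskorn \cite{Br}, the base of the miniversal deformation is $W\backslash V$. Up to a linear change of the coordinate, $LL(y)$ is the centered multiset of critical values of $F_y$. The critical points on the level $x_i$ have the types of the irreducible factors of $W_{c_i}$.

Thus $\MM$ is the union of the hypersurfaces $[Z]_Y$ for $Z$ of type $A_1\times A_1$. Every nonempty simply laced diagram other than $A_1$ and $A_2$ has two non-adjacent nodes, so
\[
U=\{y\in Y:\ \text{every label of $y$ has type $A_1$ or $A_2$}\}.
\]
For $y\in\reg Y$, an embedded arc between two points of $LL(y)$ has \emph{type $A_2$} if the labels at its ends, read along the arc, do not commute.

\begin{lem}\label{lem:kernel}
The map $L\to\pi_1(U)$ is onto. Its kernel is generated by the cubes of the half twists along arcs of type $A_2$.
\end{lem}
\begin{proof}
The set $U\setminus\reg Y$ is a hypersurface in $U$, so the map is onto and its kernel is generated by meridians. Since $LL$ is finite, a generic point of this hypersurface has exactly one label of type $A_2$. Such points are the ones reached by shrinking an arc of type $A_2$. The half twist along the arc permutes cyclically the three factorizations of that label. So $LL$ is locally a cyclic triple cover, and the meridian is the cube of the half twist.
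\end{proof}

\section{Commuting braids in the Maxwell complement}\label{sec:neg}

The connected diagrams that contain $A_2\times A_2$ are $A_n$ ($n\ge5$), $D_n$ ($n\ge 6$), $E_6$, $E_7$ and $E_8$. All of them contain $A_5$. Throughout this section, $W$ is one of these groups.

Order the simple reflections so that the first five are
\[
t_1=(12),\quad t_2=(23),\quad t_3=(45),\quad t_4=(56),\quad t_5=(34)
\]
in a parabolic subgroup $S_6$, and so that $W_k=\langle t_1,\ldots,t_k\rangle$ is irreducible for all $k\ge5$. Let $h_k$ be the order of $t_1\cdots t_k$. We take $c=t_1\cdots t_n$, and we choose $y$ with these labels and with $LL(y)$ on the real axis.

Let $\Delta$ be a large disc containing $LL(y)$. In its interior choose nested round discs $\Delta_4\subset\cdots\subset\Delta_n$, where $\Delta_k$ contains exactly the first $k$ points.

\subsection{A branched cover whose sheets are the reflections}

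Let $C\to\Delta$ be the branched cover with set of sheets $\RR$, whose monodromy at the $i$-th point is conjugation by $t_i$. A braid in $L$ lifts to a homeomorphism of $C$ that is the identity on $\partial C$. This gives a homomorphism
\[
\mu:L\longrightarrow\op{Mod}(C,\partial C).
\]
For simple triple covers it is classical that cubes of half twists lift trivially \cite{BiW}. The same happens here.

\begin{lem}\label{lem:descend}
The homomorphism $\mu$ factors through $\pi_1(U)$.
\end{lem}
\begin{proof}
Take an arc of type $A_2$. Its labels generate a group $S_3$ with roots $\pm\beta_1,\pm\beta_2,\pm\beta_3$, where $\beta_1+\beta_2+\beta_3=0$. Any other root has inner products $0$ or $\pm1$ with the $\beta_i$. These three numbers sum to zero, so one of them vanishes.

Hence every element of $\RR$ commutes with some reflection of $S_3$, and the orbits of $S_3$ on $\RR$ have size $1$ or $3$. The preimage of a thin disc around the arc is therefore a union of discs. The lift of the cube of the half twist is supported in these discs, so it is isotopically trivial. Now apply Lemma~\ref{lem:kernel}.
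\end{proof}

\subsection{The extra commutation}

Let $\tau_k$ be the full twist along $\partial\Delta_k$, and put
\[
g=\sigma_1\sigma_3^{-1},\qquad a_j=g^j\sigma_2^2g^{-j}\quad(j\in\ZZ),\qquad z_k=\tau_k^{h_k}\quad(4\le k\le n).
\]
The braid $\tau_k$ conjugates the first $k$ labels by their product, so $z_k\in L$. Every power of $g$ keeps the first two labels in $\langle t_1,t_2\rangle$ and the next two in $\langle t_3,t_4\rangle$. These two groups commute, so $a_j\in L$.

\begin{lem}\label{lem:commute}
The images of $a_0,a_1,a_2,z_4,\ldots,z_n$ in $\pi_1(U)$ commute pairwise.
\end{lem}
\begin{proof}
The $z_k$ commute with each other and with $B_4$. Conjugation by $\sigma_1\sigma_2$ takes the commuting pair $(\sigma_1,\sigma_3)$ to the pair $(\sigma_2,\,g\sigma_2g^{-1})$. So $a_j$ commutes with $a_{j+1}$ in $B_n$, for every $j$.

It remains to treat $a_0$ and $a_2$. By Lemma~\ref{lem:kernel}, the braid $g^3=\sigma_1^3\sigma_3^{-3}$ is trivial in $\pi_1(U)$. Hence $a_0$ and $a_3$ have the same image, and $a_3$ commutes with $a_2$.
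\end{proof}

\subsection{Independence}

Each braid in the list
\begin{equation}\label{eq:list}
a_0^2,\ a_1^2,\ a_2^2,\ z_4,\ \ldots,\ z_n
\end{equation}
is a power of the twist along a circle in $\Delta$. The exponent is a multiple of the order of the monodromy along that circle. So the image under $\mu$ is a product of positive powers of the Dehn twists along the components of the preimage of the circle. We call the components that are not null-homotopic in $C$ the \emph{curves} of the braid. We will show that each braid in \eqref{eq:list} has a curve that is not isotopic to a curve of an earlier one.

Let $C_k$ be the preimage of $\Delta_k$. Note that
\begin{equation}\label{eq:reach}
\text{every component of $C\setminus C_k$ meets $\partial C$.}
\end{equation}
The components of $C_k$ correspond to the orbits of $W_k$ on $\RR$. Let $\Sigma_4\subset C_4$ be the component given by the nine transpositions $(i\,l)$ with $i\le3<l\le 6$. For $k\ge5$, let $\Sigma_k\subset C_k$ be the component given by the reflections of $W_k$. Then $\Sigma_4\subset\Sigma_5\subset\cdots$. The Riemann-Hurwitz formula gives
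\[
\chi(\Sigma_4)=9-4\cdot3=-3,\qquad \chi(\Sigma_k)=\frac{kh_k}2-k(h_k-2)=-\frac{k(h_k-4)}2\quad(k\ge5).
\]
Since $6=h_5<h_6<\cdots$, we get
\begin{equation}\label{eq:chi}
0>\chi(\Sigma_4)>\chi(\Sigma_5)>\cdots>\chi(\Sigma_n).
\end{equation}

\begin{lem}\label{lem:four}
Each of $a_0^2,a_1^2,a_2^2,z_4$ has a curve that is not isotopic to a curve of the other three.
\end{lem}
\begin{proof}
By \eqref{eq:reach} we have $H_2(C,C_4)=0$, so $H_1(C_4)$ injects into $H_1(C)$. It is therefore enough to distinguish the curves that lie in $\Sigma_4$ by nonzero classes in $H_1(\Sigma_4)$, up to sign.

Cut $\Delta_4$ by a vertical line between the second and third points. Over each half, $\Sigma_4$ consists of three discs. They are glued along nine arcs, one for each sheet $(i\,l)$. So $\Sigma_4$ retracts onto the bipartite graph $K_{3,3}$ whose edges are the sheets.

The braid $a_j$ is the full twist around an arc that crosses the vertical line once. The labels at its ends are a transposition $(i\,i')$ of $\{1,2,3\}$ and a transposition $(l\,l')$ of $\{4,5,6\}$. Over a neighborhood of this arc, $\Sigma_4$ consists of three discs and one annulus. The core of the annulus is the $4$-cycle with edges $\{i,i'\}\times\{l,l'\}$. For $j=0,1,2$, the label $(i\,i')$ runs through all three transpositions, so the three $4$-cycles are distinct.

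Finally, the monodromies around the two halves are $3$-cycles on $i$ and on $l$. So each component of $\partial\Sigma_4$ is a $6$-cycle of $K_{3,3}$, and is not homologous to a $4$-cycle.
\end{proof}

\begin{lem}\label{lem:higher}
For $k\ge5$, some component of $\partial\Sigma_k$ cannot be isotoped into $C_{k-1}$.
\end{lem}
\begin{proof}
Let $\eta$ be the vertical segment from the $k$-th point up to $\partial\Delta$. Cutting $\Sigma_k$ along the preimage of $\eta$ gives a surface homeomorphic to $\Sigma_k\cap C_{k-1}$. One of its components is $\Sigma_{k-1}$.

The preimage of $\eta$ in $\Sigma_k$ consists of slits and of properly embedded arcs. If all these arcs were boundary-parallel, the pieces would be discs and one copy of $\Sigma_k$. This contradicts \eqref{eq:chi}. So one of the arcs, say $\delta$, is not boundary-parallel.

Let $\hat\delta\supset\delta$ be the corresponding component of the preimage of $\eta$ in $C$. It is a properly embedded arc disjoint from $C_{k-1}$. Let $\gamma$ be a component of $\partial\Sigma_k$ that contains an end of $\delta$. Then $\gamma$ meets $\hat\delta$ only at ends of $\delta$.

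A bigon between $\gamma$ and $\hat\delta$ would be a disc bounded by $\delta$ and a subarc of $\gamma$. By \eqref{eq:reach} this disc would lie in $\Sigma_k$, and $\delta$ would be boundary-parallel. So there is no bigon. By the bigon criterion \cite[\S1.2]{FM}, the curve $\gamma$ cannot be isotoped off $\hat\delta$.
\end{proof}

\begin{thm}\label{thm:neg}
The braids \eqref{eq:list} generate a subgroup $\ZZ^n$ of $\pi_1(U)$. In particular, $U$ is not a $K(\pi,1)$.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:descend} and~\ref{lem:commute}, their images under $\mu$ are commuting positive multitwists. Each of them permutes the curves of the others. A power of a positive multitwist fixes a curve only if that curve can be made disjoint from the twisting curves \cite[Prop.~3.4]{FM}. So all our curves can be made disjoint.

Twists along disjoint, pairwise non-isotopic, homotopically nontrivial curves are independent \cite[Lem.~3.17]{FM}. By Lemmas~\ref{lem:four} and~\ref{lem:higher}, each member of \eqref{eq:list} involves a curve that the earlier members do not. Hence the $n$ multitwists are independent, and so are the $n$ commuting elements of $\pi_1(U)$.

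The smooth affine variety $U$ has the homotopy type of a complex of dimension at most $n-1$. If it were aspherical, every subgroup of $\pi_1(U)$ would have cohomological dimension at most $n-1$.
\end{proof}

\section{The aspherical cases}\label{sec:pos}

\subsection{Equations for the Maxwell stratum}

In type $A_n$, the deformation is $F(z)=z^{n+1}+a_2z^{n-1}+\cdots+a_nz$; from now on the $a_i$ denote coefficients. In type $D_n$ it is
\[
zu^2+2bu+z^{n-1}+a_1z^{n-2}+\cdots+a_{n-2}z.
\]
For $b=0$ there are generically two critical points on the level zero, so $\{b=0\}\subset\MM$. For $b\ne0$ we complete the square in $u$, and are left with the Laurent polynomial
\[
F(z)=z^{n-1}+a_1z^{n-2}+\cdots+a_{n-2}z-b^2/z.
\]
In both types, $F$ lies in $\MM$ exactly when some $F-\lambda$ is divisible by the square of a quadratic $q=z^2-sz+t$, with $t\neq0$ in type $D$. If $z_1,z_2$ are the roots of $q$, put
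\[
\Lambda(s,t)=\frac{F(z_1)-F(z_2)}{z_1-z_2}.
\]

\begin{lem}\label{lem:pairs}
The function $F$ lies in $\MM$ if and only if $0$ is a critical value of $\Lambda$.
\end{lem}
\begin{proof}
The value $\Lambda(q)$ is the coefficient of $z$ in the remainder of $F$ modulo $q$. It vanishes exactly when $F-\lambda=qr$ for some $\lambda$ and $r$. The derivative of the remainder in a direction $\dot q$ is then $-\dot q\,r$ modulo $q$. So $d\Lambda=0$ means that the ideal generated by $r$ in $\CC[z]/(q)$ consists of constants. Such an ideal is zero, which means that $q$ divides $r$.
\end{proof}

\begin{prop}\label{prop:small}
In types $A_1,\ldots,A_4$ and $D_4$, the space $U$ is a $K(\pi,1)$.
\end{prop}
\begin{proof}
In types $A_1$ and $A_2$, the set $\MM$ is empty. In type $A_3$ we have $\Lambda=s(s^2-2t+a_2)+a_3$, so $\MM=\{a_3=0\}$. In type $A_4$,
\[
\Lambda=\Big(t-\frac{3s^2+a_2}2\Big)^2-\frac54s^4-\frac{a_2}2s^2+a_3s+a_4-\frac{a_2^2}4,
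\]
so $U$ is the space of squarefree centered quartics.

In type $D_4$ we have $\Lambda=s^2+a_1s+a_2-t+b^2/t$. Its critical values are $a_2-a_1^2/4\pm2ib$. So $U$ is the product of $\CC$ with the complement of three concurrent lines in $\CC^2$, which is aspherical.
\end{proof}

In type $D_5$, put $\xi=-(2s+a_1)$. Then
\[
\Lambda=-\tfrac18\varphi(\xi)+\xi t+b^2/t,\qquad \varphi(\xi)=(\xi+a_1)^3-2a_1(\xi+a_1)^2+4a_2(\xi+a_1)-8a_3 .
\]
The map $(a_1,a_2,a_3)\mapsto\varphi$ is an isomorphism onto the space of monic cubics. The curve $\partial_t\Lambda=0$ is parametrized by $\xi=w^2$, $t=b/w$, and on it $-8\Lambda=\varphi(w^2)-16bw$. Since $\partial_t^2\Lambda\neq0$, the critical points of $\Lambda$ are those of this restriction. Also, $w=0$ is never a multiple root when $b\ne0$. After rescaling $b$, Lemma~\ref{lem:pairs} gives
\begin{equation}\label{eq:D5}
U(D_5)\cong\{(\varphi,b):\ b\ne0,\ \ \varphi(w^2)-bw\ \text{ is squarefree}\}.
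\end{equation}

\subsection{A primitive stratum of $D_6$}

For the rest of this section, $W$, $V$ and $Y$ refer to type $D_6$. A point of $W\backslash V$ is given by the sextic $\prod(\xi-v_i^2)$ together with the product $\prod v_i$. It is regular when the sextic is squarefree. The coefficient of $\xi$ is a basic invariant of degree $h=10$.

Consider the flat
\[
Z=\{v_1+v_2=v_3+v_4=v_5+v_6=0\}.
\]
Its image in $W\backslash V$ consists of the pairs $(\varphi^2,\varphi(0))$, with $\varphi$ a monic cubic. The points of $W\backslash V$ above $[Z]_Y$ are therefore the pairs $(\varphi^2-X\xi,\varphi(0))$ with $X\in\CC$. Here $\varphi$ and $X$ can be recovered polynomially from the sextic. Let $N$ be the set of regular points above $[Z]_Y$.

For $X=b^2$, the roots of $\varphi^2-X\xi$ are the squares of the roots of $\varphi(w^2)-bw$. If $b\ne0$, no two of the latter are opposite. If $b=0$, the sextic is a square. So \eqref{eq:D5} is an unramified double cover of $N$, and it suffices to prove that $N$ is aspherical.

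\begin{defn}
An element $g\in NC(W)$ is \emph{marked} if $W_g$ contains a conjugate of $W_Z$. A block factorization is \emph{admissible} if one of its factors is marked.

Let $K$ be the $\Delta$-complex with a simplex $[g_1|\cdots|g_k]$ for each admissible factorization $c=g_1\cdots g_k\cdot r$ with all $g_i\ne1$ (we allow $r=1$). Its faces are obtained by deleting $g_1$, by deleting $g_k$, or by multiplying two neighbors.
\end{defn}

The next argument uses the cyclic labels of \cite[\S11]{Be2}; see also \cite{DM} for type $A$.

\begin{lem}\label{lem:retract}
The space $N$ deformation retracts onto $K$.
\end{lem}
\begin{proof}
To a regular point $(y,x)$, attach the configuration $LL(y)-x$ in $\CC^*$. Push this configuration radially onto the unit circle. Points never split during this motion, so it lifts uniquely by Theorem~\ref{thm:triv}. The lifts vary continuously with $(y,x)$: since $LL$ is proper with finite fibers, they subconverge to lifts, and lifts are unique. Hurwitz moves and merges preserve admissibility. So $N$ retracts onto its subset of configurations on the circle.

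Read the labels of such a configuration along paths that follow a large circle, starting from the upward direction, and then run radially inwards. A point at angle $0$ is read last. The other points have angles $0<\theta_1<\cdots<\theta_k<2\pi$ and labels $g_1,\ldots,g_k$. By Theorem~\ref{thm:triv}, these data parametrize the open simplex $[g_1|\cdots|g_k]$. When two neighbors collide, their labels multiply. When $\theta_1\to0$ or $\theta_k\to2\pi$, the remaining labels do not change. These are the face maps of $K$.
\end{proof}

\subsection{The lattice property}

A parabolic subgroup of $W$ is encoded by a partition of $\{1,\ldots,6\}$ into blocks. There is at most one \emph{zero block}, of size at least $2$, on which the subgroup acts as a group of type $D$. Every other block $B$ carries signs $\epsilon_j$, up to a simultaneous flip, and the subgroup permutes the vectors $\epsilon_je_j$, $j\in B$. The conjugates of $W_Z$ are the perfect matchings with an odd number of minus signs. So $g$ is marked exactly when
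\begin{equation}\label{eq:marked}
\begin{gathered}
\text{all its blocks have even size and, if there is no zero block,}\\
\text{the total number of minus signs is odd.}
\end{gathered}
\end{equation}

Take $c=-\rho$, where $\rho$ is the permutation $(12345)$ of the coordinates. Let $Q$ be the root lattice and let $\omega=(1,1,1,1,1,1)\in Q$, so that $c\omega=-\omega$. Put
\[
P=\{g\in NC(W):\ g\text{ or }g^{-1}c\text{ is marked}\},
\]
with the order induced from $NC(W)$.

\begin{lem}\label{lem:linear}\
\begin{enumerate}
\item An element $g$ is marked if and only if $\op{Mov}(g)$ meets $\omega+2Q$.
\item A block factorization has at most one marked factor. It is admissible if and only if all its prefixes lie in $P$.
\item The element $g^{-1}c$ is marked if and only if $g$ fixes $\omega$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The coset $\omega+2Q$ consists of the vectors with odd coordinates whose sum is $2$ modulo $4$. The space $\op{Mov}(g)$ is cut out by the equations $\sum_{j\in B}\epsilon_jv_j=0$, one for each nonzero block $B$. It contains a vector with odd coordinates exactly when all blocks are even. If there is a zero block, we can adjust the sum by changing one coordinate. If there is none, the sum is congruent modulo $4$ to twice the number of minus signs. This gives \eqref{eq:marked}.

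(2) A block factorization $(g_1,\ldots,g_k)$ splits $Q$ as the direct sum of the lattices $Q\cap\op{Mov}(g_i)$. Write the nonzero class of $\omega$ in $Q/2Q$ as $\sum\omega_i$ accordingly. By (1), the product $g_i\cdots g_j$ is marked exactly when $\omega_l=0$ for all $l\notin[i,j]$. So at most one factor is marked, and both conditions in the statement say that a single $\omega_i$ is nonzero.

(3) We may replace $g^{-1}c$ by its conjugate $cg^{-1}$, for which $\op{Mov}(cg^{-1})=(1-c)\op{Fix}(g)$. If $g$ fixes $\omega$, this space contains $(1-c)(\omega/2)=\omega$.

Conversely, suppose $v\in\op{Fix}(g)$ and $(1-c)v\in\omega+2Q$. The map $1-c$ sends the weight lattice $Q^*$ onto $Q$, since its determinant is $4=[Q^*:Q]$. So $v\in\omega/2+2Q^*$. For each root $\alpha$ of $W_g$, the number $(\alpha,\omega/2)\in\{0,\pm1\}$ is then even, hence zero.
\end{proof}

\begin{prop}\label{prop:lattice}
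The poset $P$ is a lattice.
\end{prop}
\begin{proof}
Place the vectors $c^je_1$, $j\in\ZZ/10$, in order on a decagon. These are the vectors $\pm e_1,\ldots,\pm e_5$, and their signs alternate. We use one fact from the description of $NC(D_6)$ by Athanasiadis and Reiner \cite{AR}. If a noncrossing element has a zero block, then that block contains $6$, and each other signed block lies between two consecutive vertices of the zero block.

Since $P$ is finite and has a top element, it suffices to find meets. Let $g,g'\in P$, and let $m$ be their meet in $NC(W)$. If $g$ or $g'$ fixes $\omega$, then so does $m$, and $m\in P$. If $m$ is marked, then again $m\in P$. So assume that $g$ and $g'$ are marked and $m$ is not.

The common lower bounds in $P$ are now the elements below $m$ that fix $\omega$. We must show that the stabilizer $H$ of $\omega$ in $W_m$ equals $W_u$ for some $u\le m$. We first list the possible shapes of $m$, according to its number of blocks of odd size. Note that if $g$ and $g'$ both have zero blocks, their intersection is the block of $6$ in $m$.

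\emph{No odd block.} If $g$ or $g'$ has no zero block, then $m$ inherits its odd number of minus signs. Otherwise $m$ has a zero block. In both cases $m$ is marked, so this case does not occur.

\emph{Two odd blocks $B,B'$.} By \eqref{eq:marked}, they lie in one block of $g$ and in one block of $g'$. No reflection of $W_g\cap W_{g'}$ joins them. So both of these blocks are nonzero, and $g$ and $g'$ join $B$ to $B'$ with opposite relative signs.

If neither $g$ nor $g'$ had a zero block, the parity condition in \eqref{eq:marked} would force the same relative sign. If both had one, the block of $6$ in $m$ would be even, and so would contain some $j\ne6$. The signed blocks of $g$ and of $g'$ would each lie on one side of the diameter through $\pm e_j$. This again forces the same relative sign.

So we may assume that $g$ has a zero block and $g'$ has none. Then $m$ has no zero block, and its block containing $6$ is even. Its block sizes are $(2,2,1,1)$, $(2,3,1)$ or $(4,1,1)$.

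\emph{At least four odd blocks.} The block sizes are $(3,1,1,1)$, $(2,1,1,1,1)$ or $(1^6)$.

In all cases $W_m$ is trivial or of type $A_1$, $A_1^2$, $A_2$, $A_2\times A_1$ or $A_3$. In these groups every parabolic subgroup is noncrossing, except for one subgroup of type $A_1^2$ in $A_3$. It remains to exclude that $W_m$ has type $A_3$ and $H$ has type $A_1^2$.

If $W_m$ comes from a zero block of size $3$, then $H$ has type $A_2$. Otherwise the block sizes are $(4,1,1)$, and the large block has two signs of each kind. Its indices form the zero block of $g$. The two remaining indices form a signed block of $g$ that lies in a gap of the zero block. Its two vertices are thus adjacent on the decagon, and have opposite signs. But $g'$ needs an odd number of minus signs, so it also joins these two indices with opposite signs. This contradicts the fact that $g$ and $g'$ join them differently.
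\end{proof}

We finish with a standard result on interval groups \cite[Thm.~0.5.2]{Be1}, \cite{CMW}. Let $G$ be a finite group generated by a set $A$, and order $G$ by prefixes of shortest positive words. Let $\delta\in G$ normalize $A$, and suppose that $[1,\delta]$ is a lattice. Then the complex with a simplex $[g_1|\cdots|g_k]$ for each chain $1<g_1<g_1g_2<\cdots<g_1\cdots g_k\le\delta$ is a classifying space of a Garside group.

\begin{thm}\label{thm:D5}
The space $N$ is a classifying space of a Garside group. Hence $U(D_5)$ is a $K(\pi,1)$.
\end{thm}
\begin{proof}
In $W\times\ZZ/5$, let $A$ consist of the pairs $(t,0)$, for $t$ a reflection fixing $\omega$, and the pairs $(g,1)$, for $g$ marked of length $3$. Let $G=\langle A\rangle$ and $\delta=(c,1)$. Then $\delta$ normalizes $A$.

A word for $\delta$ with at most four letters has exactly one letter of the second kind. Since $c$ has reflection length $6$, the word has four letters and is an admissible block factorization. Conversely, every admissible factorization refines to one with three reflections and a marked factor of length $3$. By Hurwitz moves, each of these reflections $t$ has a marked complement $t^{-1}c$. So $t$ fixes $\omega$, by Lemma~\ref{lem:linear}(3).

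Thus the chains in $[1,\delta]$ correspond to the admissible factorizations, and Lemma~\ref{lem:linear}(2) identifies $[1,\delta]$ with $P$. The complex of this interval is $K$. Now apply Proposition~\ref{prop:lattice} and Lemma~\ref{lem:retract}.
\end{proof}

Theorem~\ref{thm:neg}, Proposition~\ref{prop:small} and Theorem~\ref{thm:D5} together prove the main theorem.

\section{Applications}\label{sec:app}

\subsection{Six points on a line}

Call a point of $M_{0,6}$ \emph{bielliptic} if some involution of $\mathbb P^1$ exchanges the six marked points in three pairs. These are the branch sets of the curves of genus two that double cover an elliptic curve. Complements of such fixed loci are usually approached through nonpositive curvature, as in \cite{Al}. Here the lattice $P$ takes the place of a curvature bound.

\begin{cor}
The complement of the bielliptic loci in $M_{0,6}$ is aspherical.
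\end{cor}
\begin{proof}
Joubert's coordinates identify $M_{0,6}$ with the Segre cubic $\sum w_i=\sum w_i^3=0$ in $\mathbb P^5$, minus the hyperplanes $w_i+w_j=0$. Triple transpositions of the points act as transpositions of the coordinates \cite{HMSV}. So the bielliptic loci are the sections $w_i=w_j$.

The cone over their complement is the product of that complement with $\CC^*$. The map $(w_i)\mapsto\prod(w-w_i)$ makes this cone a finite covering of the space \eqref{eq:D5}. Now apply Theorem~\ref{thm:D5}.
\end{proof}

\subsection{Polyhedral K\"ahler cones}

The \emph{ramification} of a polyhedral space is the completion of the universal cover of its regular locus. Panov and Petrunin \cite[Question~2.1]{PP} ask which conditions on a nonnegatively curved space make its ramification CAT(0) and homotopy equivalent to that cover. These two properties imply that the regular locus is aspherical. They show that some condition is needed, and they prove positive results for K\"ahler surfaces. In higher dimension the K\"ahler condition is not enough.

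\begin{cor}
There is a nonnegatively curved polyhedral K\"ahler cone metric on $\CC^4$ whose regular locus is not aspherical.
\end{cor}
\begin{proof}
All reflections of the Shephard group $G_{32}$ have order $3$. Its orbit space is isomorphic to $\mathcal E_5$, with matching discriminants \cite{OS}. So $\mathcal E_5$ has a polyhedral K\"ahler cone metric with angle $2\pi/3$ along the discriminant. Pull it back by the $LL$ map of type $A_5$, which is a covering over each stratum. This gives a polyhedral K\"ahler cone metric on $Y\cong\CC^4$.

The ramification index of $LL$ is $3$ along the caustic and $2$ along $\MM$. The cone angles are therefore $2\pi$ and $4\pi/3$, and the metric is nonnegatively curved \cite[Prop.~3.1]{PP}. Near a point of $U$, the map $LL$ cubes one coordinate for each label of type $A_2$. It thus agrees with the orbifold chart of $\mathcal E_5$, and the metric is Euclidean there. Hence the regular locus is exactly $U$, which is not aspherical by Theorem~\ref{thm:neg}.
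\end{proof}

This does not affect the conjectures of \cite{PP}, which concern group quotients and hyperplane arrangements.

\begin{question}
Can the complement of the Maxwell stratum be aspherical for a non-simple singularity? For which of the remaining well-generated reflection groups is it aspherical?
\end{question}

\end{document}
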